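\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Otil}{\tilde{O}}
\newcommand{\Free}{\mathsf{Free}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\title{Better-than-2 Dynamic Matching Size from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Kiss, Saranurak and Wajc (SODA'23) showed that the maximum matching size of a fully dynamic graph can be $(1.973+\eps)$-approximated in \emph{polylogarithmic} worst-case update time, w.h.p.~against adaptive adversaries. We give a short, \emph{self-contained} proof of their theorem, with ratio $1.97$. It assumes only standard tail bounds, K\H{o}nig's edge-coloring theorem, and a polynomial-time static matching algorithm.

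\smallskip

Two short arguments replace the machinery of earlier proofs. A supermartingale calculation replaces the theory of sublinear-time greedy matching. A union bound over the algorithm's possible outputs replaces dynamic fractional matchings and their rounding.
\end{abstract}

\section{Introduction}

In the dynamic matching problem, an $n$-node graph $G$ changes by edge insertions and deletions, and an algorithm must track its maximum matching size $\mu(G)$ while doing little work per update. Onak and Rubinfeld \cite{OR10} obtained a constant approximation in polylogarithmic update time, and Baswana, Gupta and Sen \cite{BGS11} lowered the constant to $2$. Whether $2$ could be beaten stayed open for over a decade.

For size estimation, this was settled by Bhattacharya, Kiss, Saranurak and Wajc \cite{BKSW23}, with ratio $1.973+\eps$, and independently by Behnezhad \cite{Beh23}, with ratio $1/0.501$. Azarmehr, Behnezhad and Roghani \cite{ABR24} later reached $1+1/\sqrt2+\eps$ for every fixed $\eps>0$.

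These proofs rest on substantial earlier work. All three use Behnezhad's sublinear-time matching algorithm \cite{Beh21}, whose analysis in turn uses the Fischer--Noever bound on the parallel depth of random greedy \cite{FN18}. They also need an explicit dynamic matching that withstands an adaptive adversary. In \cite{BKSW23} this is assembled from worst-case dynamic fractional matchings \cite{BHN17,ACC18}, their rounding through dynamic edge colorings \cite{Waj20}, and approximate weighted matching \cite{DP14}. This suggests the following question.
\begin{quote}
\emph{How much of this machinery is needed to beat $2$?}
\end{quote}

\subsection{Our Results}

We show that none of these results is needed. Call a value $\nu$ \emph{$\rho$-approximate} if $\nu\le\mu(G)\le\rho\cdot\nu$.

\begin{framed}
\begin{thm}\label{main}
There is a randomized algorithm that maintains a $1.97$-approximate estimate of the maximum matching size of a general dynamic graph in $\poly(\log n)$ worst-case update time. Both guarantees hold w.h.p.~against an adaptive adversary.
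\end{thm}
\end{framed}

As $1.97<1.973$, this gives the main theorem of \cite{BKSW23} (Theorem 1.1 there) for every $\eps\in(0,1)$. Our contribution is the proof, which is given in full below. We do not reprove the bipartite bound or the secondary results of that paper, and we make no attempt to optimize constants.

\subsection{Our Techniques}

We keep the plan of \cite{BKSW23,Beh23}. Hashing reduces the problem to $N$-node graphs on which a small additive error $\delta N$ is acceptable, so one new estimate per $\delta N$ updates suffices. Each estimate takes $\Otil(N)$ time, and is obtained by counting short augmenting paths of an explicit maximal matching.\footnote{$\Otil(\cdot)$ hides $\poly(\log n)$ factors.} The plan has two difficult steps, and we carry out both differently.

The first is to simulate a greedy matching locally, using adjacency queries. We number the nodes by residues, and in each round offer to the greedy algorithm all pairs with a given random sum. The rounds are independent, and every node has a uniformly random partner in each. As a result, the expected cost of simulating one more round is a supermartingale (Lemma~\ref{oracle}). This one fact is the entire analysis of the recursion.

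The second is to supply the maximal matching. We build it greedily from random edge samples in $O(\log n)$ layers, and rebuild each layer on a fixed schedule. An adversary who saw this matching could destroy it quickly. But the adversary sees just one number per $\delta N$ updates. During the life of a layer it therefore has few possible courses of action, and each of them damages the layer with exponentially small probability. A union bound finishes the argument (Lemma~\ref{robust}).

\subsection{Further Related Work}

\paragraph{Sublinear-Time Matching.}
Recursive simulation of greedy algorithms is due to Nguyen and Onak \cite{NO08}, and its average cost was bounded in \cite{YYI09,Beh21}. Our recursion is that of \cite{Beh21}, run on a different random order. The closest precedent for our analysis is by Dalirrooyfard, Makarychev and Mitrovi\'c \cite{DMM24,DMM26}, who used supermartingales on query paths for correlation clustering and greedy independent sets. Applied to the line graph, the independent set bound is quadratic in the degrees, which is too weak here.

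\paragraph{Streaming Matching.}
Augmenting a maximal matching by a second greedy matching goes back at least to \cite{KMM12}. Section~\ref{sec:count} is a variant of the random-bipartition and $b$-matching argument of \cite{BKSW23} (see also \cite{EHM16}). Our one change is to let each matched node search in both color classes, after which the crudest count already beats $1.973$.

\paragraph{Sampling and Robustness.}
Lemma~\ref{sparse} is the filtering lemma of Lattanzi et al.~\cite{LMSV11}. Layers of random edges are a standard tool against \emph{oblivious} adversaries \cite{BGS11,BK22}, and rebuilding in the background is classical \cite{OvL81}. The union bound over outputs is the ``computation paths'' method of Ben-Eliezer et al.~\cite{BJWY20} from robust streaming. Beimel et al.~\cite{BKM22} exploit numerical outputs in dynamic algorithms in another way, through differential privacy.

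\section{Preliminaries}

The graph starts with no edges. In each \emph{step} at most one edge is inserted or deleted, and the algorithm then publishes an estimate. As in \cite{BKSW23}, an \emph{adaptive adversary} may base each update on all previous outputs, and an algorithm whose guarantees hold against such an adversary is \emph{robust}. The adversary may be randomized and computationally unbounded.

``W.h.p.'' means with probability $1-n^{-c}$ for any desired constant $c$. Here $n$ always refers to the input graph, and we assume it is sufficiently large. We prove that the guarantees hold w.h.p.~at any given step, and hence w.h.p.~throughout any polynomially long sequence.

\paragraph{Matching theory basics.}
A node is \emph{free} with respect to a matching $M$ if it lies outside $V(M)$, the set of endpoints of $M$. To \emph{extend $M$ greedily} by a list of edges is to scan the list and add every edge whose endpoints are both still free. A maximal matching has at least $\mu(G)/2$ edges. A \emph{$3$-augmenting path} is a path $u-a-a'-u'$ with $aa'\in M$ and with $u\ne u'$ free. If there are $j$ node-disjoint such paths, then $\mu(G)\ge|M|+j$. K\H{o}nig's theorem states that the edges of a bipartite multigraph of maximum degree $\Delta$ can be partitioned into $\Delta$ matchings.

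\paragraph{Tail bounds.}
If $X$ is a sum of $m$ independent indicators, then $\Pr[|X-\E X|\ge\eta m]\le 2e^{-2\eta^2m}$ for all $\eta>0$ (Hoeffding), and (Chernoff)
\begin{equation}\label{chernoff}
\Pr[X\ge h]\le 2^{-h}\qquad\text{for all real } h\ge 6\,\E X.
\end{equation}

\paragraph{Notation:}
Logarithms are base $2$. A \emph{probe} asks whether two given nodes are adjacent. We fix the absolute constants
\[
\alpha:=65/128,\qquad \gamma:=2^{-20},\qquad \delta:=\gamma^2.
\]

\subsection{Previous building blocks}

We need two known facts, and prove both in Appendix~\ref{app}. The first is the vertex sparsification of \cite{AKL16,Kis22}, which shows that additive error is harmless.

\begin{prop}\label{reduction}
Suppose that for each power of two $N\le n/\gamma$ there is a robust algorithm for $N$-node graphs $G$ that w.h.p.~has worst-case update time $\Otil(1)$ and maintains a value in $[\alpha\mu(G)-7\delta N,\ \mu(G)]$. Then Theorem~\ref{main} holds.
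\end{prop}

The second says that a small maximal matching has many short augmenting paths (cf.~\cite{KMM12}).

\begin{prop}\label{paths}
Every maximal matching $M$ of a graph $G$ has at least $2\mu(G)-3|M|$ node-disjoint $3$-augmenting paths.
\end{prop}

\subsection{New algorithmic primitive: Greedy Matching by Random Sums}\label{sec:sums}

Let $H$ be a simple graph with node set $\Z_K$, and let $x_1,\dots,x_T\in\Z_K$ be independent and uniform. We build a matching $S$ in $T$ rounds. In round $r$, the \emph{partner} of node $v$ is $x_r-v$, and we add to $S$ every edge of $H$ that joins two free partners. These edges are disjoint, since $v\mapsto x_r-v$ is an involution. If every residue occurs among $x_1,\dots,x_T$, then every edge is considered, and so $S$ is maximal.

Let $F_r$ be the set of nodes that are free after $r$ rounds. Algorithm~\ref{alg:free} tests whether $v\in F_r$. It is correct by induction: it reaches iteration $j$ exactly when $v\in F_{j-1}$, and stops there exactly when $v$ is matched in round $j$.

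\begin{algorithm}[H]
\caption{$\Free(v,r)$}\label{alg:free}
\begin{algorithmic}[1]
\For{$j=1,\dots,r$}
\State $u\gets x_j-v$
\If{$uv$ is an edge of $H$} \Comment{one probe}
\If{$\Free(u,j-1)$} \textbf{return} false \EndIf
\EndIf
\EndFor
\State \textbf{return} true
\end{algorithmic}
\end{algorithm}

Let $c_r(v)$ be the number of probes made by $\Free(v,r)$, including those of its recursive calls. If $H$ has no edges then $c_T(v)=T$. We show that on average no graph is more expensive.

\begin{lem}\label{oracle}
For every graph $H$ on $\Z_K$, we have $\E\big[\sum_v c_T(v)\big]\le KT$.
\end{lem}
\begin{proof}
Let $d_r(v)$ be the number of neighbors of $v$ in $F_r$, and define
\[
y_r(v):=1+\frac1K\sum_{u:\,uv\in E(H)}c_r(u),\qquad\qquad \Psi_r:=\sum_{v\in F_r}y_r(v).
\]
Write $\E_r$ and $\Pr_r$ for conditioning on $x_1,\dots,x_r$, which determine all these quantities. The partner $u$ of $v$ in round $r+1$ is still uniform in $\Z_K$. The call $\Free(v,r+1)$ first repeats the work of $\Free(v,r)$. If $v\notin F_r$ it stops there, so $c_{r+1}(v)=c_r(v)$. If $v\in F_r$ it makes one more probe, followed by $c_r(u)$ further probes if $u$ is a neighbor. Hence
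\begin{equation}\label{rates}
\E_r[c_{r+1}(v)-c_r(v)]=y_r(v)\qquad\text{and}\qquad {\Pr}_r[v\notin F_{r+1}]=\frac{d_r(v)}K\qquad\text{for all } v\in F_r.
\end{equation}
Since $F_{r+1}\subseteq F_r$ and $c_{r+1}\ge c_r$,
\begin{align*}
\Psi_{r+1}-\Psi_r
&=\sum_{v\in F_{r+1}}\big(y_{r+1}(v)-y_r(v)\big)-\sum_{v\in F_r\setminus F_{r+1}}y_r(v)\\
&\le\sum_{u\in F_r}\frac{d_r(u)}K\big(c_{r+1}(u)-c_r(u)\big)-\sum_{v\in F_r\setminus F_{r+1}}y_r(v).
\end{align*}
By \eqref{rates}, the last two sums have the same conditional expectation, namely $\sum_{v\in F_r}d_r(v)y_r(v)/K$. Thus $\E[\Psi_r]\le\Psi_0=K$ for all $r$. Using \eqref{rates} once more, $\E[\sum_v c_T(v)]=\sum_{r=0}^{T-1}\E[\Psi_r]\le KT$.
\end{proof}

\section{A Static Algorithm on General Graphs}

In this section $G$ is a fixed $N$-node graph, with $N\le n/\gamma$, and $M$ is a given maximal matching of $G$. We first describe a quantity that approximates $\mu(G)$, and then estimate it in $\Otil(N)$ time.

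\subsection{Counting Augmenting Paths}\label{sec:count}

Give each node $u\notin V(M)$ an independent uniform color $\chi(u)\in\{0,1\}$, and define an auxiliary graph $H$. It has two copies $a_0,a_1$ of each node $a\in V(M)$, and $16$ copies of each node $u\notin V(M)$. For every edge $au$ of $G$ with $a\in V(M)$ and $u\notin V(M)$, we join $a_{\chi(u)}$ to all copies of $u$. The number of nodes of $H$ is $K\le16N$, and does not depend on $\chi$.

Given a matching $S$ of $H$, call an edge $aa'\in M$ \emph{good} if $S$ matches both $a_0$ and $a'_1$, or both $a_1$ and $a'_0$. Let $g$ be the number of good edges. We first check that $|M|+g/16$ never overestimates.

\begin{lem}\label{sound}
For every coloring $\chi$ and every matching $S$ of $H$, we have $|M|+g/16\le\mu(G)$.
\end{lem}
\begin{proof}
For each good edge $aa'$, choose two edges of $S$ witnessing that it is good. They give a $3$-augmenting path $u-a-a'-u'$ in $G$ with $\chi(u)\ne\chi(u')$. Replace each of these $g$ paths by an edge $uu'$. The resulting multigraph is bipartite. Its maximum degree is at most $16$, as different paths ending at $u$ use different copies of $u$. By K\H{o}nig's theorem it has a matching of size at least $g/16$, and the corresponding paths are node-disjoint.
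\end{proof}

Conversely, this quantity is large in expectation when $S$ is maximal.

\begin{lem}\label{complete}
Let $S$ be a random matching of $H$, possibly dependent on $\chi$, that is maximal with probability at least $1-\delta$. Then $|M|+\E[g]/16\ge\alpha\mu(G)-\delta N/16$.
\end{lem}
\begin{proof}
Fix the paths of Proposition~\ref{paths}, and let $Y$ count those whose ends get different colors. Then $\E[Y]\ge\mu(G)-\frac32|M|$. Call a node $u\notin V(M)$ \emph{full} if $S$ matches all its copies. As $|S|\le4|M|$, at most $|M|/4$ nodes are full, and each lies on at most one of the paths.

Suppose that $S$ is maximal, and that $u-a-a'-u'$ is counted by $Y$ and has no full end. Then $a_{\chi(u)}$ and $a'_{\chi(u')}$ each have an unmatched neighbor in $H$. So both are matched, and $aa'$ is good. Hence $g\ge Y-|M|/4$ whenever $S$ is maximal. Since always $g\ge0$ and $Y\le N$, we get $\E[g]\ge\mu(G)-\frac74|M|-\delta N$. Together with $|M|\ge\mu(G)/2$, this gives
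\[
|M|+\frac{\E[g]}{16}\ \ge\ \frac{\mu(G)}{16}+\frac{57}{64}|M|-\frac{\delta N}{16}\ \ge\ \frac{65}{128}\,\mu(G)-\frac{\delta N}{16}.\qedhere
\]
\end{proof}

\subsection{Sublinear-Time Algorithm}

We now take $S$ to be the matching of Section~\ref{sec:sums}, and estimate $\E[g]$ by sampling.

\begin{lem}\label{static}
Given $M$, one can compute with $\Otil(N)$ time and probes to $G$ a value $\nu<N$ that w.h.p.~lies in $[\alpha\mu(G)-\delta N,\ \mu(G)]$.
\end{lem}
\begin{proof}
If $M$ is empty, return $0$. Otherwise identify the nodes of $H$ with $\Z_K$, and let $T:=\lceil K\ln(K/\delta)\rceil$ and $Q:=16T/\delta$. A \emph{trial} draws $\chi$, the sums $x_1,\dots,x_T$, and a uniform edge $aa'\in M$, all independently. It then runs $\Free(\cdot,T)$ on $a_0,a_1,a'_0,a'_1$, and aborts if these calls need more than $Q$ probes in total. The trial \emph{succeeds} if it does not abort and $aa'$ is good. A probe to $H$ needs at most one probe to $G$, so a trial takes $O(N+T+Q)=\Otil(N)$ time and probes.

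Some residue is missing from $x_1,\dots,x_T$ with probability at most $Ke^{-T/K}\le\delta$, so Lemma~\ref{complete} applies to $S$. At most $\sum_v c_T(v)/Q$ edges of $M$ would cause an abort, and by Lemma~\ref{oracle} this is at most $KT/Q\le\delta N$ in expectation. So the success probability $p$ of a trial satisfies
\[
\E[g]-\delta N\ \le\ p\,|M|\ \le\ \E[g].
\]
Run $O(\log n)$ independent trials, let $\hat p$ be the fraction that succeed, and return
\[
\nu:=|M|+(\hat p-\delta)\,|M|/16.
\]
Then $\nu<N$, as $|M|\le N/2$. By Hoeffding's bound, w.h.p.~$|\hat p-p|\le\delta$, in which case $(\hat p-\delta)|M|$ lies in $[\E[g]-2\delta N,\ \E[g]]$. Lemmas~\ref{sound} and~\ref{complete} now give the claim.
\end{proof}

\section{Maximal Matchings against Adaptive Adversaries}

It remains to supply Lemma~\ref{static} with a maximal matching once every $\delta N$ steps. This will give the algorithm that Proposition~\ref{reduction} asks for.

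Let $N\le n/\gamma$ be a power of two, and let $G_t$ be the $N$-node graph after step $t$, with no edges for $t\le0$. If $N\le\log^2n$, we compute $\mu(G_t)$ exactly at each step, in $\poly(N)=\Otil(1)$ time \cite{Edm65}. So assume that $N>\log^2n$, and set
\[
\tau:=\delta N,\qquad h:=\tau/\log N,\qquad L:=\text{the largest power of two that is at most }h^2/4.
\]
Then $h=\omega(\log n)$, the number $\tau$ is a power of two with $2\le\tau\le L$, and $N^2=\Otil(L)$.

We keep the current edges and the updates of the last $N^2$ steps in balanced search trees. This lets us probe the graph of any of these steps in $O(\log n)$ time: we look up the first later update to the pair, or the pair's current status if there is none.

\subsection{Periodic rebuilding}

A \emph{block} is an interval of steps $I=[s,s+\ell)$, where $\ell\in\{\tau,2\tau,4\tau,\dots,L\}$ and $s\ge0$ is a multiple of $\ell$. There are at most $\log N$ different lengths. If $\ell<L$, the \emph{parent} of $I$ is the block of length $2\ell$ containing it. The \emph{snapshot time} of $I$ is $\sigma(I):=s-\ell$.

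Each block has a \emph{job}, given in Algorithm~\ref{alg:job}, which extends its parent's matching using a random sample of its snapshot. Matched edges are inherited even if they have since been deleted from the graph.

\begin{algorithm}[H]
\caption{Job of a block $I$ of length $\ell$ with parent $P$ (take $M_P=\emptyset$ if $\ell=L$)}\label{alg:job}
\begin{algorithmic}[1]
\State $C_I\gets$ the edges of $G_{\sigma(I)}$ with no endpoint in $V(M_P)$
\State $X_I\gets$ a sample containing each edge of $C_I$ independently with probability $q:=h/(12\ell)$
\State $M_I\gets M_P$ extended greedily by $X_I$
\State $R_I\gets$ the edges of $C_I$ with no endpoint in $V(M_I)$
\If{$\ell=\tau$}
\State $M\gets M_I$ extended greedily by $R_I$
\State $\nu_I\gets$ the output of Lemma~\ref{static} for the graph $G_{\sigma(I)}\cup M$ and the matching $M$
\EndIf
\end{algorithmic}
\end{algorithm}

Since $M_P\subseteq M_I$, the list $R_I$ consists of \emph{all} edges of $G_{\sigma(I)}$ that avoid $V(M_I)$. In particular, $M$ is a maximal matching of $G_{\sigma(I)}\cup M$, as Lemma~\ref{static} requires.

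\paragraph{Schedule and output.}
The job of $I$ uses fresh random bits, and is spread over the steps in its \emph{window} $(\sigma(I),\sigma(I)+\ell/2]$. It gets $\Otil(1)$ time in each step, and any remaining work is done in the last one. (We show below that w.h.p.~none remains.) Note that $\sigma(I)-\sigma(P)\in\{\ell,2\ell\}$. So the parent's window, which ends at $\sigma(P)+\ell$, closes before that of $I$ opens. The first block of each length has an empty snapshot and needs no job: we set $M_I=R_I=\emptyset$ and $\nu_I=0$.

Throughout each block $I$ of length $\tau$, the algorithm publishes
\[
\max\{0,\ \lfloor\nu_I\rfloor-3\tau\}\ \in\ \{0,1,\dots,N-1\}.
\]

\subsection{Update time}

Jobs are fast because each one leaves few edges for its children to examine.

\begin{lem}\label{sparse}
For a block $I$ of length $\ell$, w.h.p.~$|R_I|\le2N/q=\Otil(\ell)$.
\end{lem}
\begin{proof}
Condition on $C_I$. A node set that spans more than $2N/q$ edges of $C_I$ spans no edge of $X_I$ with probability at most $(1-q)^{2N/q}\le e^{-2N}$. So, except with probability $2^Ne^{-2N}\le e^{-N}$, every such set spans an edge of $X_I$. The nodes outside $V(M_I)$ span all of $R_I$ and no edge of $X_I$, which gives the claim.
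\end{proof}

\begin{lem}\label{time}
Each step takes $\Otil(1)$ time w.h.p.
\end{lem}
\begin{proof}
Blocks of equal length have disjoint windows, so at most $\log N$ jobs are active in any step. It thus suffices to show that the job of a block $I$ of length $\ell$ takes $\Otil(\ell)$ time w.h.p.

If $\ell=L$, we find $C_I$ by testing all pairs of nodes, of which there are at most $N^2=\Otil(\ell)$. Otherwise, each edge of $C_I$ either lies in $R_P$ or was inserted during $(\sigma(P),\sigma(I)]$. So we need only test $|R_P|+2\ell$ pairs, which is $\Otil(\ell)$ w.h.p.~by Lemma~\ref{sparse}. The rest of the job, including copying $M_P$ and applying Lemma~\ref{static}, takes time $\Otil(|C_I|+N)=\Otil(\ell)$. The job looks back at most $3\ell\le N^2$ steps, so the stored history suffices.
\end{proof}

\subsection{Robust dynamic estimates}

We now show that even an adaptive adversary touches few sampled edges.

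\begin{lem}\label{robust}
Let $I$ be a block of length $\ell$ with snapshot time $\sigma\ge0$. W.h.p., fewer than $h$ edges of $X_I$ are updated during $(\sigma,\sigma+2\ell]$.
\end{lem}
\begin{proof}
Condition on all the adversary's random bits and on the execution through step $\sigma$. This fixes $C_I$, while $X_I$ has yet to be drawn. The set $D$ of pairs updated during $(\sigma,\sigma+2\ell]$ is now a function of the values published during $[\sigma,\sigma+2\ell)$. That interval consists of $2\ell/\tau$ blocks of length $\tau$, each with one of $N$ values. So $D$ belongs to a family that is fixed before $X_I$ is drawn, and has at most
\[
N^{2\ell/\tau}=2^{2\ell/h}\le2^{h/2}
\]
members, where we used $\ell\le h^2/4$. Each member $D'$ has at most $2\ell$ pairs, so $\E|D'\cap X_I|\le2\ell q=h/6$. By \eqref{chernoff}, $\Pr[|D'\cap X_I|\ge h]\le2^{-h}$. A union bound over the family gives $\Pr[|D\cap X_I|\ge h]\le2^{-h/2}=n^{-\omega(1)}$.
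\end{proof}

Our main result follows.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduction} and Lemma~\ref{time}, it suffices to show that the value published at step $t$ lies in $[\alpha\mu(G_t)-7\tau,\ \mu(G_t)]$ w.h.p. For $t<\tau$ this value is $0$ and $\mu(G_t)<\tau$, so let $t\ge\tau$. Let $I$ be the block of length $\tau$ containing $t$, let $M$ be the matching computed by its job, and let $G':=G_{\sigma(I)}\cup M$.

An edge of $M$ that is missing from $G_{\sigma(I)}$ belongs to $X_J$ for some block $J\supseteq I$. It was deleted during $(\sigma(J),\sigma(I)]$, which is contained in $(\sigma(J),\sigma(J)+2|J|]$. There are at most $\log N$ such blocks $J$, so by Lemma~\ref{robust}, w.h.p.~at most $h\log N=\tau$ edges of $M$ are missing. Moreover, $G_t$ and $G_{\sigma(I)}$ differ in at most $2\tau$ edges. Changing one edge changes $\mu$ by at most one, so
\[
\mu(G_t)-2\tau\ \le\ \mu(G')\ \le\ \mu(G_t)+3\tau.
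\]
Both $G'$ and $M$ are determined before the algorithm of Lemma~\ref{static} draws its random bits. Hence w.h.p.~$\alpha\mu(G')-\tau\le\nu_I\le\mu(G')$. Combining these bounds, and using $\alpha\le1\le\tau$, we obtain
\[
\alpha\mu(G_t)-7\tau\ \le\ \lfloor\nu_I\rfloor-3\tau\ \le\ \mu(G_t).
\]
Taking the maximum with $0$ preserves both inequalities.
\end{proof}

\section{Conclusion and Future Directions}

Greedy matching and random sampling suffice to beat $2$ for dynamic matching size. We close with two questions about the reach of this approach.

\paragraph{Better approximation.}
The ratio is determined by Lemma~\ref{static} alone. Is there an equally short static argument attaining the ratio $1+1/\sqrt2+\eps$ of \cite{ABR24}?

\paragraph{Explicit matchings.}
Lemma~\ref{robust} relies on the output being only a number, whereas \cite{BKSW23} also maintain an approximately maximal matching that can be shown to the adversary. Does that auxiliary result have a similarly short proof?

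\appendix
\section*{APPENDIX}
\section{Proofs of basic building blocks}\label{app}

The ideas in this appendix are known. We include the proofs to keep the paper self-contained.

\begin{proof}[Proof of Proposition~\ref{reduction}]
Let $V$ be the node set of the input graph $G$. For each power of two $k\le n$, draw $\lceil c\log n/\gamma\rceil$ independent uniform maps $f:V\to\{1,\dots,N\}$, where $N=k/\gamma$ and $c\ge1$ is a constant. (Values can be drawn when first needed.) Let $G^f$ be the graph on $\{1,\dots,N\}$ whose edges are the pairs $f(u)f(v)$ with $uv\in E(G)$ and $f(u)\ne f(v)$. We keep a count of the preimages of each edge, so an update to $G$ causes at most one update to $G^f$, found in $O(\log n)$ time.

Run an independent copy of the assumed algorithm on each of these $O(\log^2n)$ graphs, and publish the maximum of $0$ and their estimates. From the viewpoint of one copy, the adversary, the maps and the other copies together form a randomized adaptive adversary. So w.h.p.~all copies meet their guarantees, and the update time is $\Otil(1)$. Disjoint edges of $G^f$ have disjoint preimages, so $\mu(G^f)\le\mu(G)$, and the output is at most $\mu(G)$.

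For the lower bound, fix $k$ and a nonempty set $U$ of at most $2k$ nodes. Reveal $f$ on $U$ in a fixed order, and say that a node \emph{collides} if its image has already appeared. Whatever came before, this has probability at most $2k/N=2\gamma$. So the number of collisions is dominated by a binomial variable of mean $4\gamma k$, and by \eqref{chernoff} it reaches $24\gamma k$ with probability at most $2^{-24\gamma k}$. It does so for all the maps drawn for $k$ with probability at most $n^{-24ck}$. There are at most $n^{2k}$ sets $U$. Thus w.h.p., for \emph{every} $k$ and $U$, some map drawn for $k$ has fewer than $24\gamma k$ collisions on $U$. This event does not depend on the updates.

Now let $M^*$ be a maximum matching of the current graph, of size $\mu\ge1$. Take $k$ with $\mu\le k<2\mu$, and a map $f$ as above for $U=V(M^*)$. The edges of $M^*$ with no colliding endpoint map to a matching, so $\mu(G^f)\ge\mu-24\gamma k$. As $\delta N=\gamma k$, the output is at least
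\[
\alpha(\mu-24\gamma k)-7\gamma k\ \ge\ (\alpha-62\gamma)\,\mu\ >\ 0.5077\,\mu\ >\ \mu/1.97.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{paths}]
Every edge of a maximum matching $M^*$ has an endpoint in $V(M)$. If $j$ of them have exactly one, then $j+2(\mu(G)-j)\le2|M|$, so $j\ge2\mu(G)-2|M|$. These $j$ edges meet distinct nodes of $V(M)$, so at least $j-|M|\ge2\mu(G)-3|M|$ edges of $M$ are met by them at both ends. Each such edge is the middle of a $3$-augmenting path whose outer edges lie in $M^*$, and these paths are node-disjoint.
\end{proof}

\begin{thebibliography}{BKSW23}
\small
\bibitem[ABR24]{ABR24} A.~Azarmehr, S.~Behnezhad, and M.~Roghani. Fully dynamic matching: $(2-\sqrt2)$-approximation in polylog update time. In \emph{SODA}, 2024. arXiv:2307.08772.
\bibitem[ACC+18]{ACC18} M.~Arar, S.~Chechik, S.~Cohen, C.~Stein, and D.~Wajc. Dynamic matching: Reducing integral algorithms to approximately-maximal fractional algorithms. In \emph{ICALP}, 2018.
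\bibitem[AKL16]{AKL16} S.~Assadi, S.~Khanna, and Y.~Li. The stochastic matching problem with (very) few queries. In \emph{EC}, 2016.
\bibitem[Beh21]{Beh21} S.~Behnezhad. Time-optimal sublinear algorithms for matching and vertex cover. In \emph{FOCS}, 2021. arXiv:2106.02942.
\bibitem[Beh23]{Beh23} S.~Behnezhad. Dynamic algorithms for maximum matching size. In \emph{SODA}, 2023. arXiv:2207.07607.
\bibitem[BGS11]{BGS11} S.~Baswana, M.~Gupta, and S.~Sen. Fully dynamic maximal matching in $O(\log n)$ update time. In \emph{FOCS}, 2011.
\bibitem[BHN17]{BHN17} S.~Bhattacharya, M.~Henzinger, and D.~Nanongkai. Fully dynamic approximate maximum matching and minimum vertex cover in $O(\log^3n)$ worst case update time. In \emph{SODA}, 2017.
\bibitem[BJWY20]{BJWY20} O.~Ben-Eliezer, R.~Jayaram, D.~P.~Woodruff, and E.~Yogev. A framework for adversarially robust streaming algorithms. In \emph{PODS}, 2020.
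\bibitem[BK22]{BK22} S.~Behnezhad and S.~Khanna. New trade-offs for fully dynamic matching via hierarchical EDCS. In \emph{SODA}, 2022.
\bibitem[BKM+22]{BKM22} A.~Beimel, H.~Kaplan, Y.~Mansour, K.~Nissim, T.~Saranurak, and U.~Stemmer. Dynamic algorithms against an adaptive adversary: Generic constructions and lower bounds. In \emph{STOC}, 2022.
\bibitem[BKSW23]{BKSW23} S.~Bhattacharya, P.~Kiss, T.~Saranurak, and D.~Wajc. Dynamic matching with better-than-2 approximation in polylogarithmic update time. In \emph{SODA}, 2023. arXiv:2207.07438.
\bibitem[DMM24]{DMM24} M.~Dalirrooyfard, K.~Makarychev, and S.~Mitrovi\'c. Pruned Pivot: Correlation clustering algorithm for dynamic, parallel, and local computation models. In \emph{ICML}, 2024.
\bibitem[DMM26]{DMM26} M.~Dalirrooyfard, K.~Makarychev, and S.~Mitrovi\'c. A simple average-case analysis of recursive randomized greedy MIS. arXiv:2604.01462, 2026.
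\bibitem[DP14]{DP14} R.~Duan and S.~Pettie. Linear-time approximation for maximum weight matching. \emph{Journal of the ACM}, 61(1), 2014.
\bibitem[Edm65]{Edm65} J.~Edmonds. Paths, trees, and flowers. \emph{Canadian Journal of Mathematics}, 17:449--467, 1965.
\bibitem[EHM16]{EHM16} H.~Esfandiari, M.~Hajiaghayi, and M.~Monemizadeh. Finding large matchings in semi-streaming. In \emph{ICDM Workshops}, 2016.
\bibitem[FN18]{FN18} M.~Fischer and A.~Noever. Tight analysis of parallel randomized greedy MIS. In \emph{SODA}, 2018.
\bibitem[Kis22]{Kis22} P.~Kiss. Deterministic dynamic matching in worst-case update time. In \emph{ITCS}, 2022.
\bibitem[KMM12]{KMM12} C.~Konrad, F.~Magniez, and C.~Mathieu. Maximum matching in semi-streaming with few passes. In \emph{APPROX}, 2012.
\bibitem[LMSV11]{LMSV11} S.~Lattanzi, B.~Moseley, S.~Suri, and S.~Vassilvitskii. Filtering: A method for solving graph problems in MapReduce. In \emph{SPAA}, 2011.
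\bibitem[NO08]{NO08} H.~N.~Nguyen and K.~Onak. Constant-time approximation algorithms via local improvements. In \emph{FOCS}, 2008.
\bibitem[OR10]{OR10} K.~Onak and R.~Rubinfeld. Maintaining a large matching and a small vertex cover. In \emph{STOC}, 2010.
\bibitem[OvL81]{OvL81} M.~H.~Overmars and J.~van Leeuwen. Worst-case optimal insertion and deletion methods for decomposable searching problems. \emph{Information Processing Letters}, 12(4), 1981.
\bibitem[Waj20]{Waj20} D.~Wajc. Rounding dynamic matchings against an adaptive adversary. In \emph{STOC}, 2020.
\bibitem[YYI09]{YYI09} Y.~Yoshida, M.~Yamamoto, and H.~Ito. An improved constant-time approximation algorithm for maximum matchings. In \emph{STOC}, 2009.
\end{thebibliography}

\end{document}
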